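\documentclass{amsart}
\usepackage{amssymb}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\ii{\mathbf i}\def\eps{\varepsilon}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\co{\operatorname{Conv}}\def\CT{\operatorname{CT}}
\def\la{\langle}\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Mirror maps and central charges under geometric transitions]{Mirror maps and central charges under geometric transitions of Batyrev--Borisov complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minkowski sum decompositions of the parts of an irreducible nef-partition give two geometric transitions of Calabi--Yau complete intersections, extending those found by Mavlyutov for hypersurfaces. We prove, in every dimension and codimension, that each transition is mirror to the other: the central charges of all line bundles from the ambient space of the smoothing are preserved on the locus where the mirror degenerates. This also holds for transitions from nested nef-partitions and amenable toric degenerations. Of the two diagrams of mirror maps predicted by Mavlyutov, one always commutes. The other commutes modulo exceptional divisors, and a threefold example shows that this qualification is needed.
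\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

A pair of dual reflexive polytopes determines a mirror pair of Calabi--Yau hypersurfaces, as V.~Batyrev showed in \cite{Ba}. L.~Borisov \cite{Bo} extended this duality to nef-partitions $\Delta=\Delta_1+\dots+\Delta_r$, which give mirror pairs $Y,\check Y$ of complete intersections in maximal projective crepant partial resolutions of Gorenstein Fano toric varieties.

A \emph{geometric transition} between two such varieties is a crepant birational contraction followed by a deformation. D.~Morrison \cite{Mo} conjectured that mirror symmetry reverses geometric transitions. Starting from a Minkowski sum decomposition of a reflexive polytope, A.~Mavlyutov \cite{M} constructed a second mirror pair $Z,\check Z$ and two transitions
\begin{equation}\label{e:tr}
Y\xrightarrow{\ \pi\ }W\rightsquigarrow Z,\qquad
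\check Z\xrightarrow{\ \check\pi\ }\check W\rightsquigarrow\check Y,
\end{equation}
where $Y$ and $\check Y$ are hypersurfaces and $\rightsquigarrow$ means ``deforms to''. He showed that one period, the main period, specializes correctly on each side. He then predicted that the transitions are mirror to each other, in the sense that the inclusions of complex and K\"ahler moduli spaces form two commutative diagrams with the mirror maps \cite[Section~6]{M}.

In this paper we prove a corrected form of this prediction, without smoothness assumptions. We allow any irreducible nef-partition and any lattice Minkowski sum decompositions of its parts; irreducibility is automatic for hypersurfaces. Theorem~\ref{t:tr} constructs both transitions (\ref{e:tr}) and shows that $\check\pi$ is always small. Let $S(a)$ be the coefficients of the equations of $\check W$ in terms of the coefficients $a$ of $\check Z$, and define $\check S(c)$ in the same way for $W$ and $Y$. By Theorem~\ref{t:maps}, the mirror maps satisfy
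\begin{align*}
\tau_{\check Z}(\check S(c))&=\check\pi^*\tau_{\check Y}(c),\\
\tau_Y(S(a))&\equiv\pi^*\tau_Z(a)\quad\text{modulo $\pi$-exceptional divisors.}
\end{align*}
So the first diagram commutes, and the second commutes when $\pi$ is small. Proposition~\ref{p:ex} gives a transition of smooth threefolds for which the congruence is not an equality, even up to a constant.

The statement that holds exactly on both sides concerns the central charges $\Pi(\cE)$, which are the periods of the $\widehat\Gamma$-integral structure in quantum cohomology. Theorem~\ref{t:main} says that, after analytic continuation along a real segment,
\begin{equation}\label{e:cc}
\Pi_Y(\pi^*\cE)(S(a))=\Pi_Z(\cE)(a),\qquad
\Pi_{\check Z}(\check\pi^*\check\cE)(\check S(c))=\Pi_{\check Y}(\check\cE)(c).
\end{equation}
Here $\cE$ and $\check\cE$ are arbitrary integral combinations of line bundles on the ambient spaces of $Z$ and $\check Y$. The main period corresponds to classes supported at points. We prove (\ref{e:cc}) for a wider class of transitions, which includes those induced by toric morphisms from nested nef-partitions and from amenable degenerations.

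Amenable degenerations were introduced by C.~Doran and A.~Harder \cite{DH}, who generalized Mavlyutov's construction at the level of birational maps. K.~Fredrickson studied when such maps are morphisms, both in examples \cite{F1} and for nested polytopes \cite{F2}. On the side of quantum cohomology, small transitions of threefolds were treated in \cite{LR}, Type~II transitions of threefolds in \cite{LWW}, and several toric degenerations in \cite{IX}. The result closest to (\ref{e:cc}) is due to R.~Mi and M.~Shoemaker \cite{MS}. They compare the quantum $D$-modules and integral structures of two hypersurfaces, not necessarily Calabi--Yau, related by a toric blow-up. In our transitions the two ambient spaces usually have different dimensions, and we identify the locus of comparison with the mirror degeneration.

The proof of (\ref{e:cc}) rests on H.~Iritani's formula \cite{I} for the period of the positive real locus. The idea of bending this locus in imaginary directions to obtain cycles for line bundles is taken from \cite{AGIS}. Our contribution is to do this uniformly along a path that ends on the discriminant. We consider only genus zero and toric cohomology classes, and we make no claim about Morrison's conjecture for arbitrary transitions.

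The paper is organized as follows. Section~\ref{s:comb} constructs the new nef-partition and compatible fans. Section~\ref{s:back} recalls the mirror theorem, and Section~\ref{s:tr} constructs the transitions. Mirror maps are compared in Section~\ref{s:maps} and central charges in Section~\ref{s:cc}.

\section{Combinatorics of nef-partitions and Minkowski sums.}\label{s:comb}

In this section we extend the polytopes of \cite[Section~1]{M} to arbitrary codimension.

Let $M$ and $N$ be dual lattices of rank $d$. A \emph{nef-partition} is a decomposition $\Delta=\Delta_1+\dots+\Delta_r$ of a reflexive polytope in $M_\RR$ into lattice polytopes containing $0$. Its dual consists of the polytopes
$$\nabla_i=\{n\in N_\RR\mid\la\Delta_{i'},n\ra\ge-\delta_{ii'}\text{ for all }i'\}.$$
We assume $d-r\ge2$. Let $E_i$ and $F_i$ be the sets of nonzero lattice points of $\Delta_i$ and $\nabla_i$, and put
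$$\varphi_i(m)=-\min\la m,\nabla_i\ra,\qquad h_i(n)=-\min\la\Delta_i,n\ra.$$
By \cite{Bo,BB}, the sets $E=\bigsqcup E_i$ and $F=\bigsqcup F_i$ consist of the nonzero lattice points of $(\sum\nabla_i)^*$ and $\Delta^*$, respectively. Moreover $\varphi_i=\delta_{ii'}$ on $E_{i'}$, and $h_i=\delta_{ii'}$ on $F_{i'}$.

A complete fan in $M_\RR$ is \emph{crepant} if its rays are generated by points of $E$ and all $\varphi_i$ are linear on its cones. It is \emph{maximal} if it is also projective, simplicial, and uses every point of $E$. Successive star subdivisions refine any projective crepant fan to a maximal one. The same definitions apply in $N_\RR$.

The partition is \emph{irreducible} if the cone over $\Delta_J=\sum_{i\in J}\Delta_i$ is not a linear subspace for any proper nonempty subset $J$. The dual of this cone is the cone over $\sum_{i\notin J}\nabla_i$, so irreducibility is preserved by duality. We assume irreducibility throughout.

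Now fix decompositions into lattice polytopes
\begin{equation}\label{e:mink}
\Delta_i=P_{i0}+\dots+P_{ik_i},\qquad k_i\ge0,\quad i=1,\dots,r.
\end{equation}
Let $\tilde M$ be the direct sum of $M$ and the lattice with generators $e_{ij}$ and relations $\sum_je_{ij}=0$. Let $\phi:M\to\tilde M$ be the inclusion and $\check\phi:\tilde N\to N$ its transpose. Put
$$\tilde\Delta_{ij}=\co(0,P_{ij}+e_{ij}),\qquad h_{ij}(n)=-\min\la P_{ij},n\ra.$$
The set $\tilde E_{ij}$ of nonzero lattice points of $\tilde\Delta_{ij}$ is contained in $P_{ij}+e_{ij}$.

Fix a maximal fan $\check\Sigma$ in $N_\RR$. The functions $h_{ij}$ are convex and $\sum_jh_{ij}=h_i$, so they are linear on its cones. To $\tilde n\in\tilde N_\RR$ we assign the coordinates $(n,\zeta)$, where
$$n=\check\phi(\tilde n),\qquad\zeta_{ij}=h_{ij}(n)-\la e_{ij},\tilde n\ra=-\min\la P_{ij}+e_{ij},\tilde n\ra.$$
This is a bijection onto the set $\{\sum_j\zeta_{ij}=h_i(n)\text{ for all }i\}$. It identifies the lattice points, and it is linear over each cone of $\check\Sigma$. Write $\epsilon_{ij}$ for the unit vectors in the coordinates $\zeta$, and define
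$$n^{(j)}=(n,\epsilon_{ij})\ \text{ for }n\in F_i,\qquad u_{ijj'}=(0,\epsilon_{ij}-\epsilon_{ij'}).$$
Then $n^{(j)}=n^{(0)}+u_{ij0}$, and the vectors $u_{ij0}$ with $j\ge1$ form a basis of $\ker\check\phi$.

\begin{pr}\label{p:nef}
The polytopes $\tilde\Delta_{ij}$ form an irreducible nef-partition. The nonzero lattice points of its dual parts $\tilde\nabla_{ij}$ are
$$\tilde F_{ij}=\{n^{(j)}\mid n\in F_i\}\cup\{u_{ijj'}\mid j'\ne j\}.$$
There is a maximal fan $\check\Lambda$ in $\tilde N_\RR$ which $\check\phi$ maps to $\check\Sigma$.
\end{pr}

\begin{proof}
Write $\zeta^\pm=\max(\pm\zeta,0)$. Then $\zeta_{ij}^+=-\min\la\tilde\Delta_{ij},\tilde n\ra$. The sum $\sum\zeta_{ij}^+$ vanishes only at the origin, so $0$ is interior to $\tilde\Delta=\sum\tilde\Delta_{ij}$. Let $\Theta$ be the fan whose cones are obtained by requiring $n$ to lie in a cone of $\check\Sigma$ and prescribing the signs of the $\zeta_{ij}$. It is the normal fan of the sum of $\tilde\Delta$ and a polytope with normal fan $\check\Sigma$, so it is projective.

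Given $\tilde n$, write $n=\sum l_pp$, with $p$ running over the generators of the smallest cone of $\check\Sigma$ containing $n$. For each $i$ we have
$$\sum_j\zeta_{ij}^+=\sum_{p\in F_i}l_p+\sum_{j'}\zeta_{ij'}^-.$$
Hence there is a nonnegative matrix with row sums $\zeta^+_{ij}$ and column sums $l_p$ and $\zeta^-_{ij'}$. The entries of these matrices express $\tilde n$ as a combination of the points $p^{(j)}$ and $u_{ijj'}$, of total weight $\sum\zeta_{ij}^+$. Therefore $\tilde\Delta^*=\{\sum\zeta^+_{ij}\le1\}$ is a lattice polytope, and $\tilde\Delta$ is reflexive. The points that occur lie in every cone of $\Theta$ containing $\tilde n$, so $\Theta$ is crepant. We take for $\check\Lambda$ a maximal refinement of $\Theta$.

The polytope $\tilde\nabla_{ij}$ is given by $\zeta\le\epsilon_{ij}$, which forces $n\in\nabla_i$. At a lattice point, either $n\in F_i$ and $\zeta=\epsilon_{ij}$, or $n=0$ and $\zeta=\epsilon_{ij}-\epsilon_{ij'}$.

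Finally, suppose that the cone over a partial sum of the $\tilde\Delta_{ij}$ is a linear subspace. Projecting to $\tilde M/M$ shows that the sum consists of all $\tilde\Delta_{ij}$ with $i$ in some set $J$. The intersection of this cone with $M_\RR$ is the cone over $\Delta_J$, so $J$ is empty or everything.
\end{proof}

\begin{pr}\label{p:fan}
Let $\Lambda$ be a maximal fan in $\tilde M_\RR$. Then $\Sigma'=\Lambda\cap M_\RR$ is a projective crepant fan. Each of its rays is generated by a point $m=\sum_j\rho_j\in E_i$, where the points $\rho_j\in\tilde E_{ij}$, $0\le j\le k_i$, span a cone of $\Lambda$.
\end{pr}

\begin{proof}
A nonnegative combination of the generators of a cone of $\Lambda$ lies in $M_\RR$ exactly when the total weight of $\tilde E_{ij}$ is independent of $j$ for each $i$. It is then a nonnegative combination of sums $\sum_j\rho_j$. Since $\check\phi(\tilde\nabla_{ij})=\nabla_i$, the function $\varphi_i$ is the restriction of $-\min\la\cdot,\tilde\nabla_{ij}\ra$, so it is linear on the cones of $\Sigma'$. Projectivity is inherited from $\Lambda$.
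\end{proof}

We choose a maximal refinement $\Sigma$ of $\Sigma'$, so that $\phi$ maps $\Sigma$ to $\Lambda$.

\section{Background from toric mirror symmetry.}\label{s:back}

This section fixes notation for an arbitrary irreducible nef-partition with maximal fans $\Sigma$ in $M_\RR$ and $\check\Sigma$ in $N_\RR$. We write $\ii=\sqrt{-1}$.

Put $A_i=\Delta_i\cap M$ and $A=\bigsqcup A_i$, so that $A$ contains $r$ copies of the origin. For $b\in\CC^A$ let $f_i=\sum_{m\in A_i}b_mt^m$. The polynomials $1-f_i$ are sections of the globally generated line bundles $\cO(\sum_{n\in F_i}D_n)$ on $X_{\check\Sigma}$. Let $\check Y_b$ be their scheme of zeros, and let $\omega_b$ be the residue on it of
$$\frac{1}{\prod_i(1-f_i)}\,\frac{dt}{t},\qquad\text{where}\quad\frac{dt}t=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$
The general member $\check Y$ is transversal to the torus orbits and has terminal quotient singularities \cite{BB}. The polytopes $\nabla_i$ define $Y\subset X_\Sigma$ in the same way.

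\begin{lem}\label{l:red}
For $b$ in a torus invariant Zariski open neighborhood of $0$, the scheme $\check Y_b$ is reduced, connected and Gorenstein of pure dimension $d-r$, and $\omega_b$ generates its dualizing sheaf.
\end{lem}

\begin{proof}
The components of $\check Y_0$ correspond to the cones with exactly one generator in each $F_i$. These cones are unimodular because the $h_i$ are integral. So $\check Y_0$ is a generically reduced complete intersection in a Gorenstein variety, and hence is reduced. Having the expected dimension and being reduced are open conditions here. The statement about $\omega_b$ is adjunction.

For a proper nonempty $J$, the polytope $\Delta_J$ has no lattice point in its relative interior. The origin is excluded by irreducibility. Any other such point would lie on a facet of $\Delta$, which would then contain $\Delta_J\ni0$. By \cite[Theorem~9.2.7]{CLS}, the middle terms of the Koszul resolution of $\cO_{\check Y_b}$ have no cohomology, and the last term has only $H^d$. Thus $H^0(\cO_{\check Y_b})=\CC$.
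\end{proof}

For $m\in E_i$ consider the hypergeometric series
$$\Psi_m(b)=b_m^\eps\sum_l\frac{\prod_{i'}\Gamma(1+|l|_{i'}+\delta_{ii'}\eps)}{\prod_{m'}\Gamma(1+l_{m'}+\delta_{mm'}\eps)}\,b^l\pmod{\eps^2}.$$
Here $|l|_i=\sum_{m'\in A_i}l_{m'}$, and $l\in\ZZ^A$ runs over the relations $\sum l_{m'}m'=0$ with $l_{m'}\ge0$ for $m'\ne m$. By subadditivity, such relations satisfy
\begin{equation}\label{e:conv}
\sum l_{m'}g(m')\ge0\quad\text{for every convex positively homogeneous function }g.
\end{equation}
Write $\Psi_m=\varpi_Y\cdot(1+\eps\log Q_m)$. Then $\varpi_Y$ is the main period of $\check Y_b$. The \emph{mirror map} is the restriction to $Y$ of
$$\tau_Y(b)=\sum_{m\in E}\log Q_m(b)\,D_m\in H^2(X_\Sigma,\CC);$$
see \cite{BS}, \cite[Section~6.3.4]{CK} and \cite{G}.

Let $U_m$ be the set of $b$ for which there is an orbit $\gamma$ of the compact torus on which
\begin{equation}\label{e:dom}
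\sum_{m'\in A_{i'}}|b_{m'}t^{m'}|<1\ \text{ for all }i',\qquad
|b_mt^m|>\sum_{m'\in A_i\setminus\{m\}}|b_{m'}t^{m'}|.
\end{equation}
Expanding the integrand below by the multinomial theorem shows that $\Psi_m$ converges on $U_m$ and that
\begin{equation}\label{e:int}
\Psi_m(b)=\frac1{(2\pi\ii)^d}\int_\gamma\frac{(f_i/t^m)^\eps}{\prod_{i'}(1-f_{i'})}\,\frac{dt}t.
\end{equation}
The sets $U_m$ are logarithmically convex Reinhardt domains, so their intersections are connected.

Fix a strictly convex piecewise linear function $\psi_0$ on $\Sigma$. We say that $b$ is \emph{near the large radius limit} of $\Sigma$ if the constant terms are small and the values $-\log|b_m|-R\psi_0(m)$, $m\in E$, define a convex function on $\Sigma$ for a large $R$. For such $b$ and any $\sigma\in\Sigma$, a supporting linear function gives an orbit $\gamma$ on which $|b_mt^m|=1/2$ for the generators $m$ of $\sigma$, while all other monomials are arbitrarily small. In particular $b$ lies in every $U_m$.

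Regard $Y$ as an orbifold, with small $J$-function $J_Y(\tau,z)$ and Gamma class $\widehat\Gamma_Y$. Put $I_Y(b)=\varpi_Y(b)J_Y(\tau_Y(b)|_Y,-1)$. For an integral combination $\cE$ of line bundles on $X_\Sigma$, the \emph{central charge} is
$$\Pi_Y(\cE)(b)=\int_Y\widehat\Gamma_Y\,I_Y(b)\sum_p(2\pi\ii)^p\operatorname{ch}_p(\cE).$$
If $Y$ is singular, the integral means the orbifold Poincar\'e pairing, as in \cite{I}. For real $b$ put $t=e^x$ and
$$C(b)=\{x\in N_\RR\mid f_1=\dots=f_r=1\},\qquad V(b)=\int_{C(b)}|\omega_b|.$$

\begin{thm}[{\cite[Theorem~5.7]{I}, based on \cite{G,CCIT}}]\label{t:ir}
The central charges converge near the large radius limit. For positive $b$ there, and real logarithms, $\Pi_Y(\cO)(b)=V(b)$.
\end{thm}

This is proved in \cite{I} for vanishing constant terms and for $E$ generating $M$. Both restrictions are easily removed. If $f_i$ has constant term $\beta$, deleting it and dividing the other coefficients of $f_i$ by $1-\beta$ multiplies $V$ and all $\Psi_m$ by $1-\beta$. If $E$ generates a proper sublattice, then $Y$ is the quotient stack, by a finite subgroup of the torus, of a complete intersection defined over that sublattice. Genus zero curves with at most one orbifold marking lift to this cover. So $J_Y$ is unchanged, and both sides of the formula are divided by the index.

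Let $D=\sum\theta(m)D_m$ be Cartier. The loop $(b_me^{-\ii\alpha\theta(m)})$, $0\le\alpha\le2\pi$, changes $\tau_Y$ by $-2\pi\ii D$. By the divisor equation,
\begin{equation}\label{e:mon}
\text{continuation along this loop turns $\Pi_Y(\cO)$ into $\Pi_Y(\cO(D))$.}
\end{equation}

\section{Specializations and mirror pairs of geometric transitions.}\label{s:tr}

Consider any two irreducible nef-partitions, in lattices $M$ and $\tilde M$, whose mirror pairs $Y,\check Y$ and $Z,\check Z$ have the same dimension. The fans of their ambient spaces are denoted by $\Sigma,\check\Sigma$ and $\Lambda,\check\Lambda$. Let $\phi:M\to\tilde M$ be a homomorphism with transpose $\check\phi$. We use the same letters for the induced toric maps. The coefficients $a\in\CC^{\tilde E}$ of the polynomials $\tilde f$ defining $\check Z_a$ include no constant terms.

\begin{defn}
A \emph{specialization over $\phi$} is a polynomial map $S:\CC^{\tilde E}\to\CC^A$ with nonnegative coefficients and the following properties.
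\begin{itemize}
\item[(S1)] Every monomial $a^l$ of $S_m$ satisfies $\sum l_\rho\rho=\phi(m)$.
\item[(S2)] Some linear function is negative at all $m$ with $S_m(0)\ne0$.
\item[(S3)] Inside the tori, $\check\phi$ is an open immersion of $\check Z_a$ into $\check Y_{S(a)}$ that identifies the residue forms up to sign. For positive $a$ it maps $C(a)$ onto $C(S(a))$.
\end{itemize}
Specializations $\check S$ over $\check\phi$ are defined by applying this to the dual partitions.
\end{defn}

\begin{pr}\label{p:spec}
There are specializations $S$ over $\phi$ and $\check S$ over $\check\phi$ in the following cases.

\textup{(a)} The second partition is obtained from \textup{(\ref{e:mink})} as in Section~\textup{\ref{s:comb}}.

\textup{(b)} The map $\phi$ is the inclusion into $\tilde M=M\oplus\ZZ^k$, and the second partition has $r+k$ parts. The $j$-th coordinate $v_j$ of $\ZZ^k$ equals $-1$ on $\tilde E_{r+j}$, vanishes on $\tilde E_{r+j'}$ for $1\le j'<j$, and is nonnegative on the other parts. For $i\le r$, the polytope $\Delta_i$ contains the exponents of the polynomial $f_i$ obtained from $\tilde f_i$ by solving the last $k$ equations for the last $k$ variables.
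\end{pr}

The $v_j$ in (b) form an amenable collection in the sense of \cite{DH}, where this elimination is carried out. The case $k=0$ is that of nested partitions $\tilde\Delta_i\subset\Delta_i$.

\begin{proof}
(a) We have $\tilde f_{ij}=y_{ij}p_{ij}$, where $y_{ij}=t^{e_{ij}}$ and $p_{ij}$ has exponents in $P_{ij}$. As in \cite{M}, define $S$ by $f_i=\prod_j\tilde f_{ij}=\prod_jp_{ij}$. Replacing the equation $\tilde f_{i0}=1$ by $f_i=1$ does not change the residue form. The remaining equations give $y_{ij}=p_{ij}^{-1}$, and on the solution set $d\tilde f_{ij}=dy_{ij}/y_{ij}+dp_{ij}/p_{ij}$. This proves (S3).

If $Y$ is given by $g_i=\sum_{n\in F_i}c_nt^n=1$, define $\check S$ by
$$\tilde g_{ij}=\sum_{n\in F_i}c_nt^{n^{(j)}}=t^{u_{ij0}}\tilde g_{i0}.$$
The equations $\tilde g_{ij}=1$ are equivalent, with the same residue form, to $\tilde g_{i0}=1$ and $t^{u_{ij0}}=1$ for $j\ge1$. These binomials define the image of $\phi$, on which $\tilde g_{i0}=g_i$. This proves (S3) for $\check S$. Both maps satisfy (S1) and vanish at $0$.

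(b) The last $k$ equations have the form $y_j=p_j(t,y_1,\dots,y_{j-1})$. The $p_j$ and the first $r$ polynomials $\tilde f_i$ involve only nonnegative powers of the $y_j$. Successive substitution defines $S$, and (S3) follows as in (a). Each substitution replaces a factor $y_j$ by $y_j\tilde f_{r+j}$, which gives (S1). Also $S(0)=0$.

By triangularity, each $n\in F_i$ has a unique lift $\hat n\in\tilde N$ with $\min\la\tilde E_{r+j},\hat n\ra=0$ for all $j$. Let $\rho\in\tilde E_{i'}$ with $i'\le r$. Choosing a monomial that attains this minimum at each substitution, we obtain an exponent $m$ of $f_{i'}$ with $\la\rho,\hat n\ra=\la m,n\ra\ge-\delta_{ii'}$. Hence $\hat n\in\tilde F_i$. Also $v_j\in\tilde F_{r+j}$. Define $\check S$ by $\tilde g_i=\sum c_nt^{\hat n}$ and $\tilde g_{r+j}=t^{v_j}$. Since the $v_j$ form a basis of $\ker\check\phi$, all three properties hold.
\end{proof}

\begin{pr}\label{p:geom}
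Let $S$ be a specialization over $\phi$, and suppose that $\check\phi$ maps $\check\Lambda$ to $\check\Sigma$. For general $a$, the scheme $\check W=\check Y_{S(a)}$ is a normal variety with canonical Gorenstein singularities, and $\check\phi$ induces a crepant birational morphism $\check\pi:\check Z_a\to\check W$. Dually, if $\check S$ exists and $\phi$ maps $\Sigma$ to $\Lambda$, we obtain such a morphism $\pi:Y_c\to W=Z_{\check S(c)}$.
\end{pr}

\begin{proof}
By (S2), the closure of the torus orbit of $S(0)$ contains $0$. So Lemma~\ref{l:red} applies to $S(0)$, and hence to $S(a)$ for general $a$. The variety $\check Z_a$ is normal and connected. By (S3) it maps birationally onto a component $W_1$ of $\check W$.

On the normalization of $W_1$, the generator $\omega_{S(a)}$ of the dualizing sheaf has poles exactly along the conductor. The morphism from $\check Z_a$ to this normalization is an isomorphism over the points of codimension one, and the pull-back of $\omega_{S(a)}$ is regular. Therefore $\check W$ is nonsingular at all codimension one points of $W_1$. A connected Cohen--Macaulay scheme is connected in codimension one \cite{H}, so $\check W=W_1$. It is normal by Serre's criterion. Finally, $\check\pi^*\omega_{S(a)}$ vanishes nowhere, so $\check\pi$ is crepant and $\check W$ is canonical.
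\end{proof}

\begin{thm}\label{t:tr}
For any decompositions \textup{(\ref{e:mink})} and any maximal fans $\Lambda$ and $\check\Sigma$, the fans $\Sigma$ and $\check\Lambda$ of Section~\textup{\ref{s:comb}} give two geometric transitions \textup{(\ref{e:tr})}. The contraction $\check\pi$ is small, and $\check Z$ is disjoint from the divisors of the points $u_{ijj'}$. If $m\in E$ does not generate a ray of $\Sigma'$, then $D_m\cap Y$ is empty or $\pi$-exceptional.
\end{thm}

\begin{proof}
The transitions exist by Propositions~\ref{p:spec} and \ref{p:geom}, since $W$ and $\check W$ are complete intersections of the expected dimension in the families of $Z$ and $\check Y$. The map $\pi$ factors through a complete intersection in $X_{\Sigma'}$ that is transversal to the orbits. This gives the last assertion.

By transversality, the generic point of a $\check\pi$-exceptional divisor would lie in an orbit of codimension one. At $u_{ijj'}$ we have $\zeta_{ij'}=-1$, so the equation with index $(i,j')$ becomes $1=0$ on the corresponding orbit. The closure of this orbit is $\mathbb Q$-Cartier and meets $\check Z$ in codimension at least two, so it misses $\check Z$.

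At $n^{(j)}$, with $n\in F_i$, we have $\zeta_{i'j'}=0$ for all $(i',j')\ne(i,j)$. On this orbit the corresponding equations read $1=t^\rho q$. Here $\rho\in P_{i'j'}+e_{i'j'}$ is a lattice point orthogonal to $n^{(j)}$, and $q$ is a function on the orbit of $n$. These points $\rho$ and $M\cap n^\perp$ generate $\tilde M\cap(n^{(j)})^\perp$. So $\check\pi$ is injective on this part of $\check Z$, and it contracts no divisor.
\end{proof}

\section{Degenerations of the mirror maps.}\label{s:maps}

We now compare the mirror maps for the transitions of Theorem~\ref{t:tr}. All series in the next theorem converge at the points in question. Its equalities hold for corresponding branches of the logarithms.

\begin{thm}\label{t:maps}
Let $c$ and $a$ be near the large radius limits of $\check\Sigma$ and $\Lambda$.

\textup{(1)} The classes $\tau_{\check Z}(\check S(c))$ and $\check\phi^*\tau_{\check Y}(c)$ are equal on $\check Z$.

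\textup{(2)} The classes $\tau_Y(S(a))$ and $\phi^*\tau_Z(a)$ are equal on $Y$ modulo $\pi$-exceptional divisors. In particular they are equal if $\pi$ is small.
\end{thm}

\begin{proof}
(1) We have $\check\phi^*D_n=\sum_jD_{n^{(j)}}$, and the other toric divisors miss $\check Z$. So it suffices to prove that $\Psi_{n^{(j)}}(\check S(c))=\Psi_n(c)$ for $n\in F_i$. The inequalities (\ref{e:dom}) for $c$ on an orbit $\gamma$ imply those for $\check S(c)$ on the orbit containing $\phi(\gamma)$. Hence (\ref{e:int}) applies to both sides.

Put $w_p=c_pt^{p^{(0)}}$ for $p\in F$, and $G_{i'}=\sum_{p\in F_{i'}}w_p$. The left side is the constant term in $t$ of
$$\sum_{\nu\ge0}t^{\sum\nu_{i'j'}u_{i'j'0}}\,\Bigl(\frac{c_nG_i}{w_n}\Bigr)^\eps\prod_{i'}G_{i'}^{\sum_{j'}\nu_{i'j'}}.$$
A monomial $w^l$ in the summand of $\nu$ has $|l|_{i'}=\sum_{j'}\nu_{i'j'}$. Pairing the total exponent of $t$ with $M$ and with the $e_{i'j'}$, we see that this monomial contributes exactly when
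$$\sum_pl_pp=0\qquad\text{and}\qquad\nu_{i'j'}=\sum_pl_ph_{i'j'}(p)\ \text{ for all }i',j'.$$
For a relation $l$ occurring in $\Psi_n$, the right sides of the last equations are nonnegative by (\ref{e:conv}), and their sum over $j'$ is $|l|_{i'}$. So each such $l$ contributes for exactly one $\nu$, with the same coefficient as in $\Psi_n$.

(2) By Theorem~\ref{t:tr} we only need to compare the coefficients of $D_m$ when $m$ generates a ray of $\Sigma'$. Write $m=\sum_j\rho_j\in E_i$ as in Proposition~\ref{p:fan}. The coefficient of $D_m$ in $\phi^*\tau_Z(a)$ is $\sum_j\log Q_{\rho_j}(a)$.

Choose an orbit $\tilde\gamma$ on which $|a_{\rho_j}t^{\rho_j}|=1/2$ for all $j$ and the other monomials are very small. Then (\ref{e:dom}) holds for $a$ and every $\rho_j$ on $\tilde\gamma$. It also holds for $S(a)$ and $m$ on $\gamma=\check\phi(\tilde\gamma)$. We have
$$\log(f_i/t^m)=\sum_j\log(\tilde f_{ij}/t^{\rho_j}),$$
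and no summand involves the variables $y$. Averaging over the fibers of $\tilde\gamma\to\gamma$ turns $\prod_{i',j'}(1-y_{i'j'}p_{i'j'})^{-1}$ into $\prod_{i'}(1-f_{i'})^{-1}$. Now (\ref{e:int}) gives $\varpi_Y(S(a))=\varpi_Z(a)$ and $\log Q_m(S(a))=\sum_j\log Q_{\rho_j}(a)$.
\end{proof}

The exceptional components of $\tau_Y$ can reach the locus $b=S(a)$ only by analytic continuation. We show that they need not become constant there.

Let $T$ be the reflexive triangle with vertices $(\pm1,1)$ and $o=(0,-1)$, and let
$$M=\{m\in\ZZ^4\mid2m_1-m_2\equiv2m_3-m_4\bmod4\}.$$
The polytope $\Delta=T\times T$ is reflexive for $M$. It is the sum of the lattice triangles $T\times\{o\}$ and $\{0\}\times(T-o)$, whose only lattice points are their vertices. The six points of $\tilde E$ generate $\tilde M$ and satisfy a relation with coefficients $1,1,2,1,1,2$. So $Z$ is the smooth intersection of two quartics in $\PP(1,1,2,1,1,2)$.

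The square face with vertices $(\pm1,1,\pm1,1)$ has one further lattice point $m=(0,1,0,1)$. The components of $D_m\cap Y$ are copies of $\PP^1\times\PP^1$, which $\pi$ contracts to points. Put $v=(1,1,1,1)$ and $v'=2m-v$. One of the rulings $\ell$ satisfies
$$\tau_Y\cdot\ell=\log Q_v+\log Q_{v'}-2\log Q_m,\qquad\phi^*\tau_Z\cdot\ell=0.$$
Consider the family
$$f=\lambda t_2t_4h,\qquad h=\mu+(t_1+t_1^{-1}+t_2^{-2})(t_3+t_3^{-1}+t_4^{-2}).$$
For $|\mu|>4$ and small $\lambda$ it lies in $U_m\cap U_v\cap U_{v'}$. For $\mu=0$ it is the family $b=S(a)$, where $\lambda^4$ is the invariant monomial in $a$.

\begin{pr}\label{p:ex}
In this family $\tau_Y\cdot\ell=\kappa_0(\mu)+\kappa_2(\mu)\lambda^2+O(\lambda^4)$. Continue $\kappa_2$ along any path in $\CC\setminus\{0,\pm4\}$ which finally approaches $0$ along a ray. Then its limit is an odd multiple of $64\ii/\pi$. Thus the continued series $\tau_Y\cdot\ell$ is not constant on the locus $b=S(a)$.
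\end{pr}

\begin{proof}
Put $\xi=(t_1+t_1^{-1})(t_3+t_3^{-1})$, and write $\CT$ for the constant term. For the point $m$ let $L=\log(\mu+\xi)$, expanded at the monomial $\mu$. For the point $v$ let $L=\log((\mu+\xi)/(t_1t_3))$, expanded at the monomial $t_1t_3$.

Only even powers of $\lambda$ contribute to (\ref{e:int}). The coefficient of $t_2^{-2}t_4^{-2}$ in a function $G(h)$ is $G'(\mu+\xi)+\xi G''(\mu+\xi)$. Taking $G(h)=h^{2+\eps}$, we obtain in both cases
$$\lambda^{-\eps}\Psi=\CT(1+\eps L)+\lambda^2\CT\bigl((2\mu+4\xi)(1+\eps L)+\eps(\mu+4\xi)\bigr)+O(\lambda^4).$$
Hence $\log Q=\log\lambda+\CT L+\lambda^2(\mu+4\CT(\xi L))+O(\lambda^4)$. For $v$ we have $\CT(\xi L)=\mu$, and $Q_{v'}=Q_v$ by symmetry. Since $\CT\xi^{2p}=\binom{2p}p^2$, it follows that
$$\kappa_2(\mu)=8\sum_{p\ge0}\binom{2p}p^2\frac{\mu^{1-2p}}{1-2p}=\frac8\pi\int_0^1\sqrt{\frac{\mu^2-16x}{x(1-x)}}\,dx.$$

So $\kappa_2$ is $4/\pi$ times the period of the form $(\mu^2-16x)\,dx/\eta$ over the cycle $\beta$ around $[0,1]$ on the curve $\eta^2=x(1-x)(\mu^2-16x)$. This form has no residues. As $\mu\to0$ along a ray, its period over the vanishing cycle around $[0,\mu^2/16]$ tends to $0$. Its period over a cycle meeting the vanishing cycle once tends to $\pm2\int_0^14\ii(1-x)^{-1/2}dx=\pm16\ii$.

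The branch points are single-valued functions of $\mu$, so the monodromy is trivial modulo $2$. Every continuation of $\beta$ therefore has odd intersection number with the vanishing cycle.
\end{proof}

\section{Degenerations of the central charges.}\label{s:cc}

We return to the generality of Section~\ref{s:tr} and prove (\ref{e:cc}).

\begin{thm}\label{t:main}
Let $S$ be a specialization over $\phi$, and suppose that $\phi$ maps $\Sigma$ to $\Lambda$. There is a segment in $\RR_{\ge0}^A$, from a point near the large radius limit of $\Sigma$ to a point $S(a^0)$ with $a^0$ positive and near the large radius limit of $\Lambda$, with the following property. For every integral combination $\cE$ of line bundles on $X_\Lambda$, the function $\Pi_Y(\phi^*\cE)$ continues holomorphically to a neighborhood of the closed segment, and
$$\Pi_Y(\phi^*\cE)(S(a))=\Pi_Z(\cE)(a)\quad\text{for all $a$ near $a^0$.}$$
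In particular this holds for both transitions of Theorem~\textup{\ref{t:tr}}. It also holds for each of the two transitions arising from Proposition~\textup{\ref{p:spec}(b)}, whenever its fans are compatible.
\end{thm}

For $\cE=\cO$ this is essentially Theorem~\ref{t:ir} combined with (S3). For other classes we need compact cycles that avoid the singularities of $\check Y_b$ along the whole segment, although the segment may cross the discriminant and end on it. We begin with the positive real locus. Let
$$B=\Bigl\{b\in\RR_{>0}^A\Bigm|\sum_{m\in A_i}b_m<1\text{ for all }i\Bigr\}.$$

\begin{lem}\label{l:pos}
\textup{(1)} Let $c,w\in\RR^A_{\ge0}$ satisfy $\sum_{A_i}c_m<1=\sum_{A_i}w_m$ for all $i$. Suppose that, for some $x\in N_\RR$, we have $w_m=c_me^{\la m,x\ra}$ on the support of $w$. Then the vectors $\xi_i=\sum_{m\in A_i}w_mm$ are linearly independent.

\textup{(2)} For $b\in B$ the set $C(b)$ is a nonempty compact connected manifold, and $V$ is real analytic on $B$.
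\end{lem}

\begin{proof}
(1) Summing over the support of $w$ in $A_i$, we get
$$\la\xi_i,x\ra=\sum w_m\log(w_m/c_m)\ge\sum(w_m-c_m)>0.$$
Write a linear relation as $\sum_{i\in J}\lambda_i\xi_i=\sum_{i\notin J}\lambda_i\xi_i$ with all $\lambda_i\ge0$. Since $\la\xi_i,\nabla_{i'}\ra\ge0$ for $i\ne i'$, the common value pairs nonnegatively with every $\nabla_{i'}$. So it is zero, and pairing with $x$ shows that all $\lambda_i$ vanish.

(2) By (1), the space $\mathcal T=\{(b,x)\mid b\in B,\ x\in C(b)\}$ maps to $B$ by a proper real analytic submersion. Since $B$ is convex, it remains to show that $\mathcal T$ is nonempty and connected.

Let $\Omega$ be the product of open simplices $\{w>0\mid\sum_{A_i}w_m=1\}$. Putting $w_m=b_me^{\la m,x\ra}$ identifies $\mathcal T$ with an open subset of $\Omega\times N_\RR$ whose fibers over $\Omega$ are convex. The fiber over $w$ is nonempty unless the $\xi_i$ satisfy a nontrivial nonnegative relation. By irreducibility all coefficients of such a relation are positive. So $w$ is then obtained by normalizing a positive relation among the points of $A$. These $w$ form a closed semialgebraic set of dimension at most $|A|-d-1\le\dim\Omega-2$. Its complement is nonempty and connected, and hence so is $\mathcal T$.
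\end{proof}

Fix a strictly convex piecewise linear function $\psi\ge0$ on $\Lambda$. Let $\theta$ be the piecewise linear function of a Cartier divisor $D=\sum\theta(\rho)D_\rho$ on $X_\Lambda$. We denote the compositions with $\phi$ by the same letters. For a vector $c$ indexed by $A$ or $\tilde E$, put
$$c[s,\alpha]=\bigl(c_me^{-s\psi(m)-\ii\alpha\theta(m)}\bigr),\qquad s\ge0,\quad0\le\alpha\le2\pi.$$

\begin{lem}\label{l:cyc}
Let $c(s)\in\RR^A_{\ge0}$ converge as $s\to\infty$ to a vector $c$ with $\sum_{A_i}c_m<1$ for all $i$. Put $C_s=C(c(s)[s,0])$. Suppose that the numbers
$$z_m=e^{\la m,x\ra-s\psi(m)},\qquad m\in A,\quad x\in C_s,$$
are bounded uniformly in $s$. Then there is a ball $U\subset\CC^A$ centered at $c$ such that the following holds for all large $s$. The set $C_s$ is a compact manifold. Its inclusion, at $(c',\alpha)=(c(s),0)$, extends to a continuous family of maps
$$C_s\to\check Y_{c'[s,\alpha]},\qquad(c',\alpha)\in U\times[0,2\pi],$$
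whose images lie in the part of the torus where $df_1,\dots,df_r$ are independent.
\end{lem}

\begin{proof}
Let $K\subset\RR^A_{\ge0}$ be the compact set of limit points of the vectors $z$ as $s\to\infty$. Consider a sequence converging to a point $z\in K$. The vectors $x/s$ are bounded, so we may assume that they converge to some $x_\infty$. We have $\la m,x_\infty\ra\le\psi(m)$ on $E$, and therefore on $M_\RR$, because $\psi$ is linear on the cones of $\Sigma$. Equality holds on the support of $z$. Hence $\psi(\sum m)\ge\sum\psi(m)$, with sums over this support. By strict convexity, $\phi$ maps the support into a single cone of $\Lambda$.

It follows that $\psi$ and $\theta$ agree with linear functions on the support of $z$. On this support $\log z_m$ is a limit of restrictions of linear functions, so it is itself such a restriction. Lemma~\ref{l:pos}(1), applied to $w_m=c_mz_m$, now shows that the map
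$$N_\CC\to\CC^r,\qquad v\mapsto\Bigl(\sum_{m\in A_i}c_mz_m\la m,v\ra\Bigr)_i$$
is surjective for all $z$ near $K$. Choose a right inverse depending smoothly on $z$.

We apply the implicit function theorem on the image of this right inverse. It gives $\delta>0$ and a continuous nonsingular solution $v=v(z,z',c')$ of the system
$$\sum_{m\in A_i}c'_mz'_me^{\la m,v\ra}=1,\qquad i=1,\dots,r.$$
This solution is defined for real $z$ and complex $z',c'$ whenever $\operatorname{dist}(z,K)$, $|z'-z|$ and $|c'-c|$ are less than $\delta$. It equals $0$ whenever $0$ solves the system. Let $U$ have radius $\delta$.

At each $z\in K$ there is $u\in N_\RR$ with $z_m(\la m,u\ra-\theta(m))=0$ for all $m$. A partition of unity gives a smooth function $u(z)$ on a neighborhood of $K$ for which the vector with entries $z_m(\la m,u(z)\ra-\theta(m))$ has norm less than $\delta/2\pi$. For large $s$, all vectors $z$ coming from $C_s$ lie in this neighborhood and within $\delta$ of $K$. Put
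$$z'_m=z_me^{\ii\alpha(\la m,u(z)\ra-\theta(m))},$$
so that $|z'-z|<\delta$. The required maps are $x\mapsto\exp\bigl(x+\ii\alpha u(z)+v(z,z',c')\bigr)$.
\end{proof}

Assume that $C_s$ is nonempty, and orient it by the residue form. Let $\mathcal F(c',\alpha)$ be the period of the residue form over the cycle given by the lemma. By Leray's residue formula, $\mathcal F(\cdot,\alpha)$ is a holomorphic function of $b=c'[s,\alpha]$, and these functions are analytic continuations of one another as $\alpha$ varies. Moreover
\begin{equation}\label{e:FV}
\mathcal F(c',0)=V(c'[s,0])\qquad\text{for }c'\in U\cap B.
\end{equation}
Indeed, for $c'\in B$ near $c(s)$, the manifold $C_s$ deforms to a union of components of $C(c'[s,0])$, which is connected by Lemma~\ref{l:pos}(2). The equality then extends to the convex set $U\cap B$ by analyticity.

\begin{proof}[Proof of Theorem~\ref{t:main}]
All periods are invariant under the positive real torus, which acts linearly on $\CC^A$. By (S2), after translating $S$ by an element of this torus, we may assume that $\sum_{A_i}S_m(0)<1$ for all $i$. The map in (S3) is then $\check\phi$ followed by a fixed translation. Choose a small positive vector $\mathbf a$ with $\sum_{A_i}S_m(\mathbf a)<1$ for all $i$, and define $c(s,\alpha)$ by
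$$S(\mathbf a[s,\alpha])=c(s,\alpha)[s,\alpha].$$

By (S1), each monomial $a^l$ of $S_m$ satisfies $\sum l_\rho\psi(\rho)\ge\psi(m)$. If equality holds, then $l$ is supported in one cone of $\Lambda$, so also $\sum l_\rho\theta(\rho)=\theta(m)$. Therefore $c(s,\alpha)$ converges, uniformly in $\alpha$, to a vector $c^\infty$ with $0\le c^\infty\le S(\mathbf a)$. This limit does not depend on $\alpha$ or $D$.

Lemma~\ref{l:cyc} applies to the family $c(s,0)$. To see this, note that $\la\rho,\tilde x\ra-s\psi(\rho)\le-\log\mathbf a_\rho$ for $\tilde x\in C(\mathbf a[s,0])$. Writing $\phi(m)$ as a nonnegative combination of the generators of a cone of $\Lambda$ and using (S3), we obtain a uniform bound for $z_m$.

Choose $c^0\in B$ near the large radius limit of $\Sigma$. Every point $c$ of the half-open segment $[c^0,c^\infty)$ lies in $B$. The lemma also applies to the constant family $c$, since $z_m\le1/c_m$. Finitely many of the resulting balls, including the one centered at $c^\infty$, cover $[c^0,c^\infty]$. Their union contains a convex neighborhood $U$ of this segment.

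Fix $s$ so large that the lemma holds for all these balls, that all $c(s,\alpha)$ lie in $U$ and in the ball centered at $c^\infty$, and that $a^0=\mathbf a[s,0]$ is near the large radius limit. If two of the balls meet, their intersection is convex and meets $B$. So by (\ref{e:FV}) the functions $\mathcal F$ glue to a single function on $U\times[0,2\pi]$.

Since $\theta$ is integral, $\mathcal F(c',2\pi)$ is a holomorphic function of $b=c'[s,0]$ on a neighborhood of the segment from $c^0[s,0]$ to $S(a^0)$. We identify this function at both ends.

The loop $c^0[s,\alpha]$ stays near the large radius limit of $\Sigma$. By (\ref{e:FV}), Theorem~\ref{t:ir} and (\ref{e:mon}), our function equals $\Pi_Y(\phi^*\cO(D))$ near $c^0[s,0]$.

At the other end, (S3) and Theorem~\ref{t:ir} for $Z$ show that the germ of $\mathcal F$ at $(c(s,0),0)$, regarded as a function of $b$, pulls back under $S$ to $\Pi_Z(\cO)$. Continue this identity along the path $(c(s,\alpha),\alpha)$ in $U\times[0,2\pi]$, which corresponds to the loop $a=\mathbf a[s,\alpha]$. By (\ref{e:mon}), our function pulls back under $S$ to $\Pi_Z(\cO(D))$.

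This proves the theorem for $\cE=\cO(D)$ and all large $s$. Both sides depend linearly on $\operatorname{ch}\cE$, which lies in a finite-dimensional space. So one value of $s$ works for all $\cE$.
\end{proof}

\begin{cor}
Suppose that $S$ and $\check S$ exist and that $\phi$ maps $\Sigma$ to $\Lambda$. Then the correspondence $\phi^*\cE|_Y\mapsto\cE|_Z$ preserves the Euler pairing as well as the continued central charges. If $Y$ and $Z$ are smooth, then after continuation
$$\phi_*\bigl(\widehat\Gamma_YI_Y\cap[Y]\bigr)\big|_{b=S(a)}=\widehat\Gamma_ZI_Z(a)\cap[Z]\quad\text{in }H_*(X_\Lambda,\CC).$$
\end{cor}

\begin{proof}
By Proposition~\ref{p:geom}, the variety $W$ has rational singularities, and it is a flat limit of $Z$. Hence $\chi(Y,\phi^*\cE)=\chi(W,\cE)=\chi(Z,\cE)$ for all $\cE$, which gives the first statement. The second follows from Theorem~\ref{t:main}, because the Chern characters of line bundles span $H^*(X_\Lambda,\CC)$.
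\end{proof}

The last formula expresses the generating series of genus zero one-point descendant invariants of $Z$, with toric insertions, through that of $Y$. The values $b=S(a)$ at which it holds are those where the mirror of $Y$ has degenerated to a variety birational to the mirror of $Z$.

\begin{thebibliography}{AGIS}
\bibitem[AGIS]{AGIS} M.~Abouzaid, S.~Ganatra, H.~Iritani, N.~Sheridan, \emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom. Topol. 24 (2020).
\bibitem[Ba]{Ba} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994).
\bibitem[BB]{BB} V.~Batyrev, L.~Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, arXiv:alg-geom/9412017.
\bibitem[BS]{BS} V.~Batyrev, D.~van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi--Yau complete intersections in toric varieties}, Comm. Math. Phys. 168 (1995).
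\bibitem[Bo]{Bo} L.~Borisov, \emph{Towards the mirror symmetry for Calabi--Yau complete intersections in Gorenstein toric Fano varieties}, arXiv:alg-geom/9310001.
\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).
\bibitem[CK]{CK} D.~Cox, S.~Katz, \emph{Mirror symmetry and algebraic geometry}, Amer. Math. Soc., 1999.
\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[DH]{DH} C.~Doran, A.~Harder, \emph{Toric degenerations and the Laurent polynomials related to Givental's Landau--Ginzburg models}, arXiv:1502.02079.
\bibitem[F1]{F1} K.~Fredrickson, \emph{Resolution of degenerate mirror families via toric morphisms}, arXiv:1308.0778.
\bibitem[F2]{F2} K.~Fredrickson, \emph{Extremal transitions from nested reflexive polytopes}, arXiv:1402.4785.
\bibitem[G]{G} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.
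\bibitem[H]{H} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).
\bibitem[I]{I} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011), arXiv:1101.4512.
\bibitem[IX]{IX} H.~Iritani, J.~Xiao, \emph{Extremal transition and quantum cohomology: examples of toric degeneration}, Kyoto J. Math. 56 (2016).
\bibitem[LWW]{LWW} S.-Y.~Lee, C.-L.~Wang, S.-S.~Wang, \emph{Quantum extremal transitions and special L-values}, arXiv:2508.01374.
\bibitem[LR]{LR} A.-M.~Li, Y.~Ruan, \emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).
\bibitem[M]{M} A.~Mavlyutov, \emph{Degenerations and mirror contractions of Calabi--Yau complete intersections via Batyrev--Borisov mirror symmetry}, arXiv:0910.0793.
\bibitem[MS]{MS} R.~Mi, M.~Shoemaker, \emph{Extremal transitions via quantum Serre duality}, arXiv:2006.09907.
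\bibitem[Mo]{Mo} D.~Morrison, \emph{Through the looking glass}, Mirror Symmetry III, Amer. Math. Soc., 1999, 263--277.
\end{thebibliography}

\end{document}
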